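\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\NM}{NM}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lead}{in}
\DeclareMathOperator{\spn}{span}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Collapsibility of complexes of hypergraphs\\ with bounded matching number}
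\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH$ be a hypergraph of rank $r$ and let $N=\binom{r(p+1)}{r}$. We prove that the complex of subhypergraphs of $\cH$ with matching number at most $p$ is $\frac{p}{p+1}N$-collapsible. For $p=1$ this is Lew's theorem on pairwise intersecting hypergraphs. The bound is asymptotically best possible: for an absolute constant $C$ and all $r\ge3$ and $p\geq r^C$, the largest collapsibility of such a complex lies between $\left(1-\frac{C\ln r}{r}\right)N$ and $\left(1-\frac{1}{512r}\right)N$. The same estimates hold for the largest number of matchings of size $p+1$ in an $r$-uniform hypergraph that have no rainbow matching of size $p+1$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite simplicial complex. An \emph{elementary $d$-collapse} chooses a face $\eta$ with at most $d$ vertices that lies in only one maximal face, and deletes all the faces containing $\eta$. If all of $X$ can be deleted by such steps, then $X$ is \emph{$d$-collapsible}. The least such $d$ is the \emph{collapsibility} of $X$.

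The complex $X$ is \emph{$d$-Leray} if its induced subcomplexes have no reduced real homology in dimensions $d$ and higher. The least such $d$ is the \emph{Leray number} of $X$. Our lower bounds come from the following facts.

\begin{proposition}[Wegner \cite{wegner}; Kalai and Meshulam {\cite[Prop.~3.1]{km06}}]\label{prop:leray}
Every $d$-collapsible complex is $d$-Leray. In a $d$-Leray complex, the link of any face has no reduced homology in dimensions $d$ and higher.
\end{proposition}

A hypergraph $\cH$ is a finite family of non-empty finite sets, called edges. Its \emph{rank} is the largest size of an edge. Write $\tau(\cH)$ for the least size of a set that meets every edge, and $\nu(\cH)$ for the \emph{matching number}, the largest number of pairwise disjoint edges. Consider the complexes
\[
\Cov_{\cH,p}=\{\cF\subset\cH:\ \tau(\cF)\le p\},\qquad
\NM_{\cH,p}=\{\cF\subset\cH:\ \nu(\cF)\le p\}.
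\]
The faces of $\Int_{\cH}=\NM_{\cH,1}$ are the pairwise intersecting subfamilies of $\cH$. Lew proved the following two bounds, and showed that both are attained.

\begin{theorem}[Lew \cite{lew}]\label{thm:lew}
If $\cH$ has rank $r$, then $\Cov_{\cH,p}$ is $\left(\binom{r+p}{r}-1\right)$-collapsible and $\Int_{\cH}$ is $\frac12\binom{2r}{r}$-collapsible.
\end{theorem}

This covers every value of the covering number, but only the first value of the matching number. Here we treat $\NM_{\cH,p}$ for all $p\ge1$. Throughout the paper,
\[
n=r(p+1),\qquad N=\binom{n}{r}.
\]
We prove two upper bounds and a lower bound.

\begin{theorem}\label{thm:upper}
If $\cH$ has rank at most $r$, then $\NM_{\cH,p}$ is $\binom{r(p+1)-1}{r}$-collapsible.
\end{theorem}

\begin{theorem}\label{thm:better}
If $\cH$ has rank at most $r$, where $r\ge2$, and $p\geq r^2$, then $\NM_{\cH,p}$ is $\left\lfloor\left(1-\frac{1}{512r}\right)N\right\rfloor$-collapsible.
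\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C\ge 2$ such that for all $r\geq3$ and $p\geq r^C$ there is an $r$-uniform hypergraph $\cH$ for which the Leray number of $\NM_{\cH,p}$, and hence its collapsibility, is at least
\[
\left(1-\frac{C\ln r}{r}\right)N .
\]
For any fixed $r\ge3$ and $p\to\infty$, there are also $r$-uniform examples with Leray number at least $\left((1-1/r)^r-o(1)\right)N$.
\end{theorem}

Let $c(r,p)$ be the largest collapsibility of $\NM_{\cH,p}$ over all $\cH$ of rank at most $r$. The bound in Theorem \ref{thm:upper} equals $\frac{p}{p+1}N$, and it compares with $c(r,p)$ as follows.
\begin{itemize}
\item For $p=1$ it is Lew's sharp bound $\frac12\binom{2r}{r}$. For $r=1$ it equals $p$, which is attained by $p+1$ singletons.
\item If $r\to\infty$ and $p\ge r^C$, then Theorems \ref{thm:better} and \ref{thm:lower} give
\[
c(r,p)=\left(1-r^{-1+o(1)}\right)\binom{r(p+1)}{r}.
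\]
Thus Theorem \ref{thm:upper} is asymptotically sharp in this range, and the second order term is determined up to a factor of $O(\ln r)$.
\item If $r\ge2$ is fixed and $p\to\infty$, then Theorem \ref{thm:upper} is not asymptotically sharp, by Theorem \ref{thm:better}.
\end{itemize}
We do not determine $c(r,p)$ exactly. In particular, we leave open the logarithmic factor, the leading constant for fixed $r$, and the asymptotics for $2\le p<r^C$.

For complete graphs, the homotopy type of $\NM_{\cH,p}$ was found by Linusson, Shareshian and Welker \cite{lsw}. Holmsen and Lee \cite{hl} proved that $\NM_{\cH,p}$ is $3p$-Leray for every graph $\cH$, so the last assertion of Theorem \ref{thm:lower} fails for $r=2$. Aharoni, Holzman and Jiang \cite{ahj} obtained a collapsibility bound that is linear in $p$ when $\nu$ is replaced by the fractional matching number.

For integral matchings and $r\geq 3$, the closest earlier work concerns rainbow matchings. Following Aharoni and Berger \cite{ab}, let $F(r,t)$ be the largest number of matchings of size $t$ in an $r$-uniform hypergraph (repetitions allowed) such that no $t$ disjoint edges can be chosen from distinct matchings. Munh\'a Correia, Sudakov and Tomon \cite{cst} proved $F(r,t)\le(t-1)\binom{tr}{r}$. Pohoata, Sauermann and Zakharov \cite{psz} proved
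\[
(\lfloor t/r\rfloor-1)^r\le F(r,t)\le (tr+t)^r\qquad (r\ge3,\ t\ge 2r).
\]
Our results give $F(r,t)=\left(1-r^{-1+o(1)}\right)\binom{tr}{r}$ when $r\to\infty$ and $t>r^C$.

Both of our upper bounds start from the following criterion, which Lew derived from a method of Matou\v{s}ek and Tancer \cite{mt}.

\begin{theorem}[Lew \cite{lew}]\label{thm:criterion}
Let $X$ be a simplicial complex. Suppose that $k\le d$ whenever $v_1,\ldots,v_k$ are vertices and $\sigma_1,\ldots,\sigma_{k+1}$ are maximal faces of $X$ with $v_i\notin\sigma_i$ for $i\in[k]$ and $v_i\in\sigma_j$ for $1\le i<j\le k+1$. Then $X$ is $d$-collapsible.
\end{theorem}

Lew combined this with the skew set-pair inequality of Frankl \cite{frankl} and Kalai \cite{kalai}. Applied to $\NM_{\cH,p}$, his argument gives the bound $N-1$. To go below it we work directly in the exterior algebra, as in \cite{lovasz,kalai,cst}. The lower bound builds on the construction by Alon, Moitra and Sudakov \cite{ams} of nearly complete graphs that split into large induced matchings.

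Sections \ref{sec:upper}, \ref{sec:better} and \ref{sec:lower} contain the proofs of Theorems \ref{thm:upper}, \ref{thm:better} and \ref{thm:lower}, respectively. In Section \ref{sec:more} we give a common generalization of Theorem \ref{thm:upper} and both parts of Theorem \ref{thm:lew}, and the application to rainbow matchings.

\section{A bound for all matching numbers}\label{sec:upper}

Let $E$ be a real vector space of dimension $n=r(p+1)$. A basis $e_1,\ldots,e_n$ of $E$ gives a basis $e_S=\bigwedge_{x\in S}e_x$ of $\Lambda^rE$, indexed by $S\in\binom{[n]}{r}$. Order these sets by the weight $\sum_{x\in S}2^x$. The \emph{leading set} of a non-zero element of $\Lambda^rE$ is the heaviest set in its support. For a subspace $L\subset\Lambda^rE$, let $\lead(L)$ be the family of leading sets of its non-zero elements. By Gaussian elimination, if $\mathcal S$ is a final segment of the order, then the projection of $L$ to the coordinates in $\mathcal S$ has dimension $|\lead(L)\cap\mathcal S|$. In particular, $|\lead(L)|=\dim L$.

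Call $L$ \emph{null} if the exterior product of any $p+1$ elements of $L$ is zero.

\begin{lemma}\label{lem:null}
If $L$ is null, then no $p+1$ members of $\lead(L)$ partition $[n]$. Consequently, $\dim L\le\binom{n-1}{r}$.
\end{lemma}

\begin{proof}
Suppose that the leading sets of $\omega_0,\ldots,\omega_p\in L$ partition $[n]$. Any other choice of one set from each support has total weight less than $\sum_{x\in[n]}2^x$, so it is not a partition of $[n]$. Hence the expansion of $\omega_0\wedge\cdots\wedge\omega_p$ has exactly one non-zero term, a contradiction.

Now take a uniformly random partition of $[n]$ into $p+1$ sets of size $r$. At most $p$ of its parts belong to $\lead(L)$. Taking expectations gives $|\lead(L)|\le\frac{p}{p+1}N=\binom{n-1}{r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Adding $r-|A|$ new vertices to each edge $A$ does not change which edges are disjoint. So we may assume that $\cH$ is $r$-uniform.

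Choose vectors $u_v\in E$, one for each vertex $v$, such that any $n$ or fewer of them are linearly independent. For a set $A$ of vertices let $u_A=\bigwedge_{v\in A}u_v$, taken in some fixed order. For $\cF\subset\cH$ let $L(\cF)=\spn\{u_A:A\in\cF\}$. If $\nu(\cF)\le p$, then any $p+1$ edges of $\cF$ include two that meet, so $L(\cF)$ is null.

Let $A_1,\ldots,A_k\in\cH$ and let $\sigma_1,\ldots,\sigma_{k+1}$ be maximal faces of $\NM_{\cH,p}$, related as in Theorem \ref{thm:criterion}. Let $i\in[k]$. Since $\sigma_i$ is maximal and $A_i\notin\sigma_i$, there is a matching $M_i\subset\sigma_i$ of size $p$ whose union $B_i$ is disjoint from $A_i$. Note that $|A_i\cup B_i|=n$. For $j<i$ we have $A_j\in\sigma_i$, so $A_j$ meets $B_i$. Therefore
\begin{equation}\label{eq:triangular}
u_{A_i}\wedge u_{B_i}\ne0,\qquad u_{A_j}\wedge u_{B_i}=0\quad\text{for } j<i .
\end{equation}
It follows that $u_{A_1},\ldots,u_{A_k}$ are linearly independent. They all lie in the null space $L(\sigma_{k+1})$, so $k\le\binom{n-1}{r}$ by Lemma \ref{lem:null}. Theorem \ref{thm:criterion} completes the proof.
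\end{proof}

\section{A better bound for large matching numbers}\label{sec:better}

In this section $r\ge2$ and $p\ge r^2$, and we keep the notation of the preceding proof. Put
\[
D=\binom{n-1}{r-1}=\frac{rN}{n},\qquad \delta=\frac1{512r}.
\]
We identify $\Lambda^rE^*$ with the dual of $\Lambda^rE$. For $0\le i\le k$, let $K_i\subset\Lambda^rE^*$ be the annihilator of $u_{A_1},\ldots,u_{A_i}$, so that $\dim K_i=N-i$. For a subspace $\Phi\subset E^*$, write $\langle\Phi\rangle=\Phi\wedge\Lambda^{r-1}E^*$.

The first lemma restricts the way in which $K_{i-1}$ is obtained from $K_i$. The second shows that steps of this kind cannot lead from a small subspace to the whole space.

\begin{lemma}\label{lem:step}
For every $i\in[k]$ there is an $r$-dimensional subspace $\Phi_i\subset E^*$ such that
\[
K_{i-1}=K_i+\Lambda^r\Phi_i\qquad\text{and}\qquad \dim(K_i\cap\langle\Phi_i\rangle)\geq D/2 .
\]
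\end{lemma}

\begin{proof}
Take as a basis of $E$ the vectors $u_v$ with $v\in B_i$, followed by those with $v\in A_i$. This identifies $A_i\cup B_i$ with $[n]$, and $A_i$ with the set $T$ of the last $r$ indices. Let $f_1,\ldots,f_n$ be the dual basis and let $\Phi_i=\spn\{f_x:x\in T\}$. By \eqref{eq:triangular}, $f_T\in K_{i-1}\setminus K_i$. This proves the first assertion.

Let $L=L(\sigma_i)$. The $r$-sets that meet $T$ form a final segment of our order, and the corresponding elements $f_S$ span $\langle\Phi_i\rangle$. Hence the dimension of $L^\perp\cap\langle\Phi_i\rangle$ is the number of $r$-sets that meet $T$ and are not in $\lead(L)$. We claim that this number is at least
\[
q=\binom{p}{r-1}r^{r-1}.
\]
There are $rq$ sets consisting of one vertex of $T$ and one vertex from each of $r-1$ distinct edges of $M_i$. Choose $r-1$ edges of $M_i$ at random, and partition their union with $T$ at random into $r$ sets of this kind. Together with the other edges of $M_i$, these sets partition $[n]$. Since $M_i\subset\lead(L)$, Lemma \ref{lem:null} shows that one of the $r$ sets is not in $\lead(L)$. Each of them is uniformly distributed among the $rq$ possibilities, and the claim follows. (Compare the count for hypergraphs with a unique perfect matching in \cite{bdy}.)

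As $L^\perp\subset K_{i-1}$, we get $\dim(K_i\cap\langle\Phi_i\rangle)\ge q-1$. Finally,
\[
\frac qD=\prod_{j=0}^{r-2}\frac{r(p-j)}{n-1-j}\ge\prod_{j=0}^{r-2}\left(1-\frac{j+1}{p}\right)\ge1-\frac{r(r-1)}{2p}\ge\frac12+\frac1{2r},
\]
and $D\ge n-1\geq 2r$. So $q-1\ge D/2$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $K\subset\Lambda^rE^*$ be a subspace with $\dim K\le\delta N$. Then $K$ is contained in a proper subspace $K'$ of $\Lambda^rE^*$ with the following property: if $\Phi\subset E^*$ has dimension $r$ and $\dim(K'\cap\langle\Phi\rangle)\ge D/2$, then $\Lambda^r\Phi\subset K'$.
\end{lemma}

We construct $K'$ by optimizing over weighted filtrations of $E^*$, an idea borrowed from Kempf's theory of instability \cite{kempf}.

\begin{proof}
Let $f=(f_1,\ldots,f_n)$ be a basis of $E^*$ and let $y\in[0,\infty)^n$. Write $y(S)=\sum_{x\in S}y_x$. For $0<a\le1$, let $\cJ_a$ be the family of $r$-sets $S$ with $y(S)\geq a$, and let $J_a=\spn\{f_S:S\in\cJ_a\}$. Define
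\[
G(f,y)=\int_0^1\dim(K\cap J_a)\,da .
\]
Call a family $\cB$ of $r$-sets a \emph{base} if the projection of $K$ to the coordinates in $\cB$ is an isomorphism. Every base satisfies
\begin{equation}\label{eq:base}
|\cB\cap\cJ_a|\ge\dim(K\cap J_a)\qquad(0<a\le 1).
\end{equation}
The coordinate functionals outside $\cJ_a$, restricted to $K$, span a space of dimension $\dim K-\dim(K\cap J_a)$. So a base chosen greedily, in increasing order of $y(S)$, has equality in \eqref{eq:base} for all $a$. Integrating, we obtain
\begin{equation}\label{eq:min}
G(f,y)=\min_{\cB}\sum_{S\in\cB}\min\{1,y(S)\}.
\end{equation}
Both sides of \eqref{eq:base} are left-continuous step functions of $a$. Hence every base attaining the minimum in \eqref{eq:min} has equality in \eqref{eq:base} for all $a$, including $a=1$.

Put $z_x=\min\{y_x,1/2\}$, and choose $(f,y)$ to maximize
\[
\Pi(f,y)=G(f,y)-\frac D8\sum_{x\in[n]}z_x^2 .
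\]
The maximum exists, because $y$ may be restricted to $[0,1]^n$, the expression \eqref{eq:min} is continuous in $y$, and there are only finitely many possibilities for the collection of bases. Raising a coordinate $y_x\ge1/2$ to $1$ does not decrease $\Pi$. So we may assume that for every $x$, either $y_x<1/2$ or $y_x=1$. Let
\[
\cJ=\cJ_1,\qquad J=J_1,\qquad K'=K+J .
\]

We first show that $\cJ$ is sparse. Since $\Pi(f,y)\ge\Pi(f,0)=0$ and $G(f,y)\le\dim K$, we have $\sum_x z_x^2\le8\delta n/r$. Let $S$ be a uniformly random $j$-subset of $I$, where either $j=r$ and $I=[n]$, or $j=r-1$ and $|I|=n-1$. In both cases the average of $z_x^2$ over $I$ is at most $8\delta/j$. Thus $z(S)$ has mean at most $\sqrt{8\delta j}\le1/4$ and variance at most $8\delta$. As $y(S)\ge1/2$ implies $z(S)\geq1/2$, Chebyshev's inequality gives $\Pr[y(S)\ge1/2]\le128\delta$.

The first case shows that $\dim K'\le129\delta N<N$, so $K'$ is a proper subspace. The second case shows that
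\begin{equation}\label{eq:degree}
|\{S\in\cJ:\ x\in S\}|\le128\delta D=\frac D{4r}\qquad\text{whenever } y_x<1/2 .
\end{equation}

Now let $\Phi\subset E^*$ have dimension $r$, and suppose that $\Lambda^r\Phi\not\subset K'$. We must show that $\dim(K'\cap\langle\Phi\rangle)<D/2$. The spaces $J_a$ depend only on the filtration of $E^*$ by the subspaces $\spn\{f_x:y_x\ge b\}$, $b\geq0$. A filtration and a subspace have a common adapted basis. We may therefore change $f$, keeping $y$ and the filtration, so that $\Phi=\spn\{f_x:x\in T\}$ for some $r$-set $T$. The new pair still maximizes $\Pi$. Since $f_T\notin J$, we have $y(T)<1$, and hence $y_x<1/2$ for all $x\in T$.

Let $y^\eps$ be obtained by adding $\eps>0$ to the coordinates of $y$ in $T$. Some base $\cB$ attains the minimum in \eqref{eq:min} for $y^\eps$ along a sequence $\eps\to0$. By continuity it also attains the minimum for $y$. For small $\eps$ in this sequence,
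\[
0\ge\Pi(f,y^\eps)-\Pi(f,y)=\eps\sum_{S\in\cB\setminus\cJ}|S\cap T|-\frac D8\left(2\eps\, y(T)+r\eps^2\right).
\]
So at most $Dy(T)/4<D/4$ members of $\cB\setminus\cJ$ meet $T$. By \eqref{eq:degree}, at most $D/4$ members of $\cJ$ meet $T$.

Since $|\cB\cap\cJ|=\dim(K\cap J)$, every element of $K$ whose coordinates in $\cB\setminus\cJ$ vanish belongs to $J$. Hence the projection of $K'=K+J$ to the coordinates in $\cB\cup\cJ$ is injective. The elements of $\langle\Phi\rangle$ are supported on sets that meet $T$, and fewer than $D/2$ members of $\cB\cup\cJ$ meet $T$. Thus $\dim(K'\cap\langle\Phi\rangle)<D/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:better}]
Suppose that $\dim K_k\le\delta N$, and let $K'\supset K_k$ be given by Lemma \ref{lem:closure}. If $K_i\subset K'$ for some $i\in[k]$, then $\dim(K'\cap\langle\Phi_i\rangle)\ge D/2$ by Lemma \ref{lem:step}. Hence $\Lambda^r\Phi_i\subset K'$, and so $K_{i-1}\subset K'$. By downward induction $K'$ contains $K_0=\Lambda^rE^*$, a contradiction.

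Therefore $k=N-\dim K_k<(1-\delta)N$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Complexes with large Leray number}\label{sec:lower}

We will construct an $r$-uniform hypergraph $\cH$ on $n$ vertices and a family $\cW\subset\cH$ that contains almost all the $r$-sets. The family $\cW$ is partitioned into matchings of size $m$, called orbits. Every perfect matching of $\cH$ contains an orbit, and every orbit extends to a perfect matching by edges outside $\cW$. The link of $\cH\setminus\cW$ is then a sphere of high dimension.

Auxiliary vertices that control the perfect matchings are also used in \cite{psz}. In our case there must be very few of them, and the next lemma achieves this. It is a variant of the standard reduction from satisfiability to $3$-dimensional matching \cite{gj}. A vertex is addressed by a pair of auxiliary vertices, in the spirit of \cite{dm}.

\begin{lemma}\label{lem:gadget}
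Let $V\subset\{0,1\}^{2b}$. Consider a Boolean circuit of size $s$ whose output consists of an acceptance bit and $\ell$ strings of length $2b$. Suppose that for every accepted input $w$ these strings are distinct elements of $V$, forming a set $R_w$. Then there are a set $Z$ disjoint from $V$, with $|Z|=O(s+\ell b2^b)$, and a hypergraph $\cG$ of rank at most $3$ on $V\cup Z$, such that:
\begin{itemize}
\item every edge of $\cG$ meets $Z$;
\item for $R\subset V$, the set $Z\cup R$ is the union of a matching in $\cG$ if and only if $R=R_w$ for some accepted input $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend the circuit by wires $x_{j,\alpha}$ and $x'_{j,\alpha}$, for $j\in[\ell]$ and $\alpha\in\{0,1\}^b$, which indicate whether the first (respectively, second) half of the $j$-th string equals $\alpha$. We may assume that all gates are NAND gates. A \emph{terminal} of a wire is one use of it: as an input or output of a gate, as the acceptance bit, or as one of these indicators. There are $O(s+\ell b2^b)$ terminals.

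For a wire with terminals $t_1,\ldots,t_d$, put vertices $a_i,a_i',t_i^0,t_i^1$ in $Z$ and edges $\{a_i,a'_i,t_i^0\}$, $\{a'_i,a_{i+1},t_i^1\}$ in $\cG$, with indices modulo $d$. No other edges will contain $a_i$ or $a_i'$. There are exactly two ways to cover all the $a_i$ and $a_i'$ by a matching. Each leaves uncovered precisely $t_1^\xi,\ldots,t_d^\xi$ for one $\xi\in\{0,1\}$, which we regard as the value of the wire. Now add the following edges:
\begin{itemize}
\item for a gate with input terminals $t,u$ and output terminal $o$, the four edges $\{t^\xi,u^\zeta,o^{1-\xi\zeta}\}$ with $\xi,\zeta\in\{0,1\}$;
\item for the acceptance terminal $t$, the edge $\{t^1\}$;
\item for each indicator terminal $t$, the edge $\{t^0\}$;
\item for each $j\in[\ell]$ and each $v=\alpha\alpha'\in V$, the edge $\{v,t^1,u^1\}$, where $t,u$ are the indicator terminals of $x_{j,\alpha}$ and $x'_{j,\alpha'}$.
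\end{itemize}
A matching that covers $Z$ assigns a value to each wire. By the first two items, these values form an accepting computation on some input $w$. For each $j$, exactly one $x_{j,\alpha}$ and one $x'_{j,\alpha'}$ have value $1$. Their remaining vertices can only be covered by the edge that contains the $j$-th output string. So the matching covers exactly $Z\cup R_w$. Conversely, each accepting computation gives such a matching.
\end{proof}

We also need a standard form of expansion.

\begin{lemma}\label{lem:expander}
There is an absolute constant $\Delta$ such that for all $1\le w\le r$ there is a connected graph $\Gamma_w$ on $[r]$ with the following properties. Its edge set is a union of $\Delta$ matchings, and for every $S\subset[w]$ with $|S|\ge3w/4$, the induced graph $\Gamma_w[S]$ has a component with more than $w/2$ vertices.
\end{lemma}

\begin{proof}
Take $111$ independent random permutations $\pi$ of $[w]$, and join $x$ to $\pi(x)$ whenever they differ. Two given disjoint sets of size at least $w/10$ are joined by no edge with probability at most $e^{-111w/100}<3^{-w}$. So, for some choice of the permutations, all such pairs of sets are joined.

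If $|S|\geq 3w/4$ and all the components on $S$ have size at most $w/2$, then some union of components has size between $w/10$ and $3w/5$. It is not joined to the rest of $S$, which has more than $w/10$ vertices. This is a contradiction. Finally, add a Hamilton path on $[r]$. The maximum degree is at most $224$, so $\Delta=447$ matchings suffice.
\end{proof}

We now describe the construction. Let $r\ge3$, let $m=2^h\ge r$, and assume that $p\ge(rm)^{C_0}$, where $C_0$ is a sufficiently large absolute constant.

\medskip\noindent\emph{Labels.}
By the Gilbert--Varshamov bound, there is a binary linear code $\cC$ of length $10h$ and size $m$ in which distinct codewords differ in at least a quarter of the positions. A \emph{label} is a $\Delta$-tuple of words in $[256]^{10h}$. Let $Y$ be the set of labels, so $|Y|=m^{80\Delta}$. Two labels \emph{conflict} if, for some $a\in[\Delta]$, their $a$-th words agree in at least a quarter of the positions. Two independent random labels conflict with probability at most
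\begin{equation}\label{eq:conflict}
\Delta\cdot2^{10h}\cdot256^{-10h/4}=\Delta m^{-10}.
\end{equation}

\medskip\noindent\emph{Keys and blocks.}
Let $g$ be the largest integer with $rg|Y|\le n-p^{3/4}$. Let $Q=[rg]$ be a set of \emph{keys}, divided into $g$ intervals of length $r$, called \emph{cells}. The first $g^+$ cells are \emph{marked}, where $g^+\le g$ will be chosen later. In a marked cell, the first key is \emph{special} and the other $r-1$ keys are \emph{positive}.

Let $V=Q\times Y$. A vertex is special or positive if its key is, and two vertices conflict if their labels do. A \emph{block} is a set of the form $(\text{cell})\times\{\text{label}\}$, and it is marked if its cell is. The blocks partition $V$ into $r$-sets. Since $C_0$ is large, $r|Y|\le p^{1/4}$. Hence
\begin{equation}\label{eq:size}
|V|\ge n-2p^{3/4}\qquad\text{and}\qquad g\ge p^{3/4}.
\end{equation}

\medskip\noindent\emph{Orbits.}
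Let $\theta>0$ be a further parameter. An $r$-set $A\subset V$ is \emph{admissible} if its keys lie in $r$ distinct cells, none of them is special, and the number $w$ of positive ones satisfies $\theta\le w\le4\theta/3$. Let $\Omega$ be the set of keys of such a set. List the positive keys of $\Omega$ in increasing order, followed by the others in increasing order. This turns $\Gamma_w$, with its $\Delta$ matchings, into a graph $\Gamma_\Omega$ on $\Omega$.

For $\eps\in\cC$, define $A^\eps$ as follows. For each $a\in[\Delta]$ and each edge $\{x,x'\}$ of the $a$-th matching of $\Gamma_\Omega$, take the $a$-th words of the two vertices of $A$ with keys $x$ and $x'$, and exchange their letters in all positions $j$ with $\eps_j=1$. For a single pair of words, this is the flipping operation of \cite{ams}. We obtain an action of the group $\cC$ on the admissible sets with key set $\Omega$.

Let $\cW$ consist of the admissible sets $A$ for which no $A^\eps$ contains two conflicting vertices. Then $\cW$ is a union of orbits. From now on, \emph{orbit} means an orbit contained in $\cW$.

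\begin{claim}\label{claim:orbit}
Let $A\in\cW$ have key set $\Omega$, and let $\eps\ne\eps'$ be codewords. If $\{x,x'\}$ is an edge of $\Gamma_\Omega$, then the vertex of $A^\eps$ with key $x$ conflicts with the vertex of $A^{\eps'}$ with key $x'$. Moreover, $A^\eps\cap A^{\eps'}=\emptyset$, so every orbit is a matching of size $m$.
\end{claim}

\begin{proof}
Suppose that $\{x,x'\}$ lies in the $a$-th matching. The $a$-th words of the two vertices agree in every position in which $\eps$ and $\eps'$ differ, so the vertices conflict.

If $A^\eps$ and $A^{\eps'}$ had a common vertex, with key $x$, we could apply this to a neighbor $x'$ of $x$. We would obtain two conflicting vertices in $A^{\eps'}$, contrary to the definition of $\cW$.
\end{proof}

For an orbit $P$, let $U(P)$ be the union of its edges. Let $R(P)$ be the set of vertices outside $U(P)$ whose block meets $U(P)$. The keys of $U(P)$ lie in distinct cells, so each block contains at most one vertex of $U(P)$. Thus $|R(P)|=mr(r-1)$.

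\begin{claim}\label{claim:unique}
There is exactly one partition of $V\setminus R(P)$ into blocks and members of $\cW$. It consists of $P$ and the blocks disjoint from $U(P)$.
\end{claim}

\begin{proof}
Let $P=\{A^\eps:\eps\in\cC\}$, let $\Omega$ be its key set, and let $w$ be the number of positive keys in $\Omega$. The set $V\setminus R(P)$ is the union of $U(P)$ and the blocks disjoint from $U(P)$, so the stated partition exists. Let $\cM$ be any partition of the required kind.

Members of $\cW$ have no special vertices. Hence $\cM$ contains every marked block disjoint from $U(P)$. Let $B\in\cM\cap\cW$. Then all the positive vertices of $B$ lie in $U(P)$. They have distinct keys, and there are at least $\theta\ge3w/4$ of them.

As $B$ has no conflicting vertices, Claim \ref{claim:orbit} shows that two vertices of $B\cap U(P)$ whose keys are adjacent in $\Gamma_\Omega$ belong to the same $A^\eps$. By Lemma \ref{lem:expander}, $B$ contains more than half of the $w$ positive vertices of some $A^\eps$. Disjoint sets $B$ cannot do so for the same $\eps$. Therefore $|\cM\cap\cW|\le m$.

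On the other hand, every block that meets $U(P)$ also meets $R(P)$. So the $mr$ vertices of $U(P)$ are covered by $\cM\cap\cW$. It follows that $\cM\cap\cW$ is a partition of $U(P)$. Each of its members has key set $\Omega$, and is equal to some $A^\eps$ because $\Gamma_\Omega$ is connected. Thus $\cM\cap\cW=P$, and the remaining members of $\cM$ are the blocks disjoint from $U(P)$.
\end{proof}

\noindent\emph{The hypergraph.}
Number the vertices of $V$ lexicographically, and write their numbers as binary strings of length $2b$, where $2^b\le2\sqrt{|V|}$. Given $r$ such strings, one can decide whether they form a member of $\cW$, and if so list $R(P)$ for its orbit $P$, in time polynomial in $r$, $m$ and $\log n$. Here the code, the graphs $\Gamma_w$, and the integers $g$, $g^+$, $\lceil\theta\rceil$, $\lfloor 4\theta/3\rfloor$ are supplied as fixed data. By the standard simulation of algorithms by circuits, this task is performed by a circuit of size $(rm\log n)^{O(1)}$.

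Let $Z$ and $\cG$ be given by Lemma \ref{lem:gadget} for this circuit. Then $|Z|\le(rm\log n)^{O(1)}\sqrt n$, with an absolute implied constant. Since $p\geq(rm)^{C_0}$ and $C_0$ is large,
\[
(r+1)|Z|\le p^{3/4}\le n-|V| .
\]
Let $O$ be a set of $n-|V|-|Z|\ge r|Z|$ new vertices. Let $\cG'$ be the family of all $r$-sets of the form $B\cup O'$, with $B\in\cG\cup\{\emptyset\}$ and $O'\subset O$. Define $\cH$ to be the disjoint union of $\cW$, the family of blocks, and $\cG'$. It is $r$-uniform and has $n$ vertices, so its matchings of size $p+1$ are its perfect matchings.

\begin{claim}\label{claim:pm}
Every perfect matching of $\cH$ contains an orbit. For every orbit $P$ there is a perfect matching $\cM_P$ of $\cH$ with $\cM_P\cap\cW=P$.
\end{claim}

\begin{proof}
In a perfect matching, the edges from $\cG'$ induce a matching of $\cG$ that covers $Z$. By Lemma \ref{lem:gadget}, they meet $V$ exactly in $R(P)$ for some orbit $P$. By Claim \ref{claim:unique}, the other edges include $P$.

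Conversely, given $P$, take a matching of $\cG$ with union $Z\cup R(P)$. It has at most $|Z|$ edges, each of size at most $3\le r$. So they can be completed to disjoint $r$-sets using vertices of $O$. Add $P$ and the blocks disjoint from $U(P)$. The uncovered vertices lie in $O$ and their number is divisible by $r$, so they can be covered by edges of $\cG'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Claim \ref{claim:pm}, $\cH\setminus\cW$ is a face of $\NM_{\cH,p}$, and its link consists of the subsets of $\cW$ that contain no orbit. This link is the join of $|\cW|/m$ boundaries of $(m-1)$-dimensional simplices. It is therefore a sphere of dimension $(1-1/m)|\cW|-1$. By Proposition \ref{prop:leray}, the Leray number of $\NM_{\cH,p}$ is at least $(1-1/m)|\cW|$.

To estimate $|\cW|$, choose $r$ vertices of $V$ independently and uniformly. Let $\rho$ be the probability that none is special and that the number of positive ones lies in $[\theta,4\theta/3]$. Two of the keys lie in the same cell with probability at most $r^2/g$.

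Suppose that the keys are those of an admissible set. Each $\eps\in\cC$ permutes the possible assignments of labels to these keys, so the labels of $A^\eps$ are again independent and uniform. By \eqref{eq:conflict}, some $A^\eps$ has a conflict with probability at most $\Delta r^2m^{-9}$. Hence
\[
|\cW|\ge\left(\rho-\frac{r^2}{g}-\frac{\Delta r^2}{m^9}\right)\frac{|V|^r}{r!}.
\]
By \eqref{eq:size}, $|V|^r/r!\ge(1-2p^{-1/4})n^r/r!\ge(1-2p^{-1/4})N$. Using $m\geq r$, $g\ge p^{3/4}$ and $p\ge(rm)^{C_0}$, we conclude that
\begin{equation}\label{eq:final}
\left(1-\frac1m\right)|\cW|\ge\left(\rho-O\left(\frac1m\right)\right)N,
\end{equation}
with an absolute implied constant. It remains to choose $m$, $g^+$ and $\theta$.

For the first assertion we may assume that $r$ is large, since for bounded $r$ it is trivial when $C$ is large enough. Take $r\le m<2r$, so that $p\geq r^{3C_0}$ suffices. Let
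\[
g^+=\left\lceil\frac{200g\ln r}{r}\right\rceil,\qquad\beta=\frac{g^+}{g},\qquad\mu=\beta(r-1),\qquad\theta=\frac{6\mu}7 .
\]
A special vertex is chosen with probability at most $\beta=O(\ln r/r)$. The number of positive vertices is binomial with mean $\mu\ge147\ln r$. By the Chernoff bound, it lies outside $[\theta,4\theta/3]=[6\mu/7,8\mu/7]$ with probability at most $2e^{-\mu/147}\le2/r$. So $\rho=1-O(\ln r/r)$, and \eqref{eq:final} gives the required bound.

For the second assertion take $g^+=g$ and $\theta=r$. Then $\rho=(1-1/r)^r$, and we let $m$ tend to infinity slowly with $p$.
\end{proof}

\section{Mixed complexes and rainbow matchings}\label{sec:more}

Covers and matchings can be treated together. For integers $s,p\ge0$ with $s+p\geq1$, let $\NM^s_{\cH,p}$ be the complex of all $\cF\subset\cH$ for which there is a set $T$ of at most $s$ vertices with
\[
\nu(\{A\in\cF:\ A\cap T=\emptyset\})\le p .
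\]
Thus $\NM^0_{\cH,p}=\NM_{\cH,p}$ and $\NM^s_{\cH,0}=\Cov_{\cH,s}$.

\begin{theorem}\label{thm:mixed}
If $\cH$ has rank at most $r$, then $\NM^s_{\cH,p}$ is $d$-collapsible for
\[
d=\binom{s+r(p+1)}{r}-\binom{r(p+1)-1}{r-1}.
\]
\end{theorem}

The cases $p=0$ and $(s,p)=(0,1)$ are the two parts of Theorem \ref{thm:lew}, and the case $s=0$ is Theorem \ref{thm:upper}.

\begin{proof}
As before, we make $\cH$ uniform by adding new vertices to its edges. This does not change the complex, since a new vertex in $T$ can be replaced by an original vertex of the same edge. We may also assume that there are at least $s$ vertices. Choose the vectors $u_v$ in general position in a space $\widehat E$ of dimension $s+n$.

Let $A_i$ and $\sigma_i$ be as in Theorem \ref{thm:criterion}, and let $T_i$ be a set of exactly $s$ vertices witnessing that $\sigma_i$ is a face. For $i\in[k]$, the maximality of $\sigma_i$ implies that $A_i\cap T_i=\emptyset$, and that $\sigma_i$ contains a matching $M_i$ of size $p$ avoiding $A_i\cup T_i$. Let $B_i$ be the union of $T_i$ and the edges of $M_i$. Then $|A_i\cup B_i|=s+n$, and every edge of $\sigma_i$ meets $B_i$. So \eqref{eq:triangular} holds, and $k\le\dim L(\sigma_{k+1})$.

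Let $E$ be the quotient of $\widehat E$ by the span of the vectors $u_v$ with $v\in T_{k+1}$. The induced map $\Lambda^r\widehat E\to\Lambda^rE$ has a kernel of dimension $\binom{s+n}{r}-\binom nr$. It sends $u_A$ to zero whenever $A$ meets $T_{k+1}$, so the image of $L(\sigma_{k+1})$ is null. By Lemma \ref{lem:null}, which also holds for $p=0$,
\[
k\le\binom{s+n}{r}-\binom nr+\binom{n-1}{r}=d .
\]
The result follows from Theorem \ref{thm:criterion}.
\end{proof}

Finally, we return to rainbow matchings. We use the following case of the topological colorful Helly theorem, in the form stated in \cite{kl}.

\begin{theorem}[Kalai and Meshulam \cite{km05}]\label{thm:km}
Let $X$ be $d$-collapsible, and let $S_1,\ldots,S_{d+1}$ be sets of vertices that are not faces of $X$. Then there is a non-face of $X$ whose elements can be chosen from sets $S_i$ with distinct indices.
\end{theorem}

\begin{corollary}
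With $C$ as in Theorem \ref{thm:lower}, for all $r\ge3$ and $t\geq r^C+1$,
\[
\left(1-\frac{C\ln r}{r}\right)\binom{tr}{r}\le F(r,t)\le\left(1-\frac1{512r}\right)\binom{tr}{r}.
\]
\end{corollary}

\begin{proof}
Put $p=t-1$. A matching of size $t$ is a non-face of $\NM_{\cH,p}$, so Theorem \ref{thm:km} gives $F(r,t)\le c(r,p)$. The upper bound now follows from Theorem \ref{thm:better}.

For the lower bound, take $m-1$ copies of each matching $\cM_P$ from Claim \ref{claim:pm}. A rainbow matching of size $t$ would be perfect, so it would contain an orbit $P$. But the $m$ edges of $P$ occur in only $m-1$ of our matchings. Hence $F(r,t)\ge(1-1/m)|\cW|$, and this is the quantity estimated in \eqref{eq:final}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} R. Aharoni and E. Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{ahj} R. Aharoni, R. Holzman and Z. Jiang, Rainbow fractional matchings, \emph{Combinatorica} 39 (2019), 1191--1202.

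\bibitem{ams} N. Alon, A. Moitra and B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} 15 (2013), 1575--1596.

\bibitem{bdy} D. Bal, A. Dudek and Z. B. Yilma, On the maximum number of edges in a hypergraph with a unique perfect matching, \emph{Discrete Math.} 311 (2011), 2577--2580.

\bibitem{dm} H. Dell and D. Marx, Kernelization of packing problems, in \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}, 2012, 68--81.

\bibitem{frankl} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{gj} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{hl} A. F. Holmsen and S. Lee, Leray numbers of complexes of graphs with bounded matching number, arXiv:2003.11270.

\bibitem{kalai} G. Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

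\bibitem{km05} G. Kalai and R. Meshulam, A topological colorful Helly theorem, \emph{Adv. Math.} 191 (2005), 305--311.

\bibitem{km06} G. Kalai and R. Meshulam, Intersections of Leray complexes and regularity of monomial ideals, \emph{J. Combin. Theory Ser. A} 113 (2006), 1586--1592.

\bibitem{kempf} G. R. Kempf, Instability in invariant theory, \emph{Ann. of Math.} 108 (1978), 299--316.

\bibitem{kl} M. Kim and A. Lew, Complexes of graphs with bounded independence number, arXiv:1912.12605.

\bibitem{lew} A. Lew, Collapsibility of simplicial complexes of hypergraphs, arXiv:1810.11802.

\bibitem{lsw} S. Linusson, J. Shareshian and V. Welker, Complexes of graphs with bounded matching size, \emph{J. Algebraic Combin.} 27 (2008), 331--349.

\bibitem{lovasz} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{mt} J. Matou\v{s}ek and M. Tancer, Dimension gaps between representability and collapsibility, \emph{Discrete Comput. Geom.} 42 (2009), 631--639.

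\bibitem{cst} D. Munh\'a Correia, B. Sudakov and I. Tomon, Short proofs of rainbow matchings results, \emph{Int. Math. Res. Not.} (2023).

\bibitem{psz} C. Pohoata, L. Sauermann and D. Zakharov, Sharp bounds for rainbow matchings in hypergraphs, arXiv:2212.07580.

\bibitem{wegner} G. Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math.} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
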